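\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\bfe}{\mathbf e}
\newcommand{\calo}{\mathcal O}
\newcommand{\calm}{\mathcal M}
\newcommand{\caln}{\mathcal N}
\newcommand{\cals}{\mathcal S}
\newcommand{\frkD}{\mathfrak D}
\newcommand{\frkn}{\mathfrak n}
\newcommand{\frkq}{\mathfrak q}
\newcommand{\rb}{\bar\rho}
\newcommand{\eps}{\epsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mtrx}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

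\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Maass relations at a single discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an even degree $2n$ and an even weight greater than $n$. We prove that, for almost all primes $D\equiv(-1)^n\pmod 4$, a Siegel cusp form lies in the span of the Ikeda lifts if and only if its Fourier coefficients of discriminant $D$ are all equal. The same holds, genus by genus, for almost all odd fundamental discriminants with a given number of prime factors.
\end{abstract}
\maketitle

\section*{\bf Introduction}

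This paper shows that the Maass relations belonging to one discriminant already characterize the image of Ikeda's lifting.

Fix positive integers $n$ and $k$ with $k\equiv n\pmod 2$. For a positive definite half-integral matrix $h$ of size $2n$, let $D_h=\det(2h)$ and let $\mathfrak f_h$ be the conductor of the discriminant $(-1)^nD_h$. Ikeda \cite{Ik} lifted elliptic eigenforms of weight $2k$ to Siegel eigenforms of degree $2n$. Kohnen \cite{Ko3} rewrote the lifting as a linear map
\[I_{n,k}:S^+_{k+1/2}(4)\to S_{k+n}(\Sp_{2n}(\ZZ)).\]
The Fourier coefficients of $F=I_{n,k}(g)$ are
\begin{equation}
c_F(h)=\sum_{d|\mathfrak f_h}d^{k-1}\phi(d;h)c(d^{-2}D_h),\tag{M}\label{maass}
\end{equation}
where $c(m)$ is the $m$-th coefficient of $g$ and the $\phi(d;h)$ are explicit integers with $\phi(1;h)=1$. Kohnen conjectured the converse, which is classical for $n=1$. It was proved by Kohnen and Kojima for $n\equiv0,1\pmod4$ and by Yamana in general.

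\begin{maintheorem}[Kohnen--Kojima \cite{KK}, Yamana \cite{Y1}]
If $F\in S_{k+n}(\Sp_{2n}(\ZZ))$ satisfies \eqref{maass} for some function $c$ and all $h$, then $F\in\Img I_{n,k}$.
\end{maintheorem}

When $(-1)^nD$ is a fundamental discriminant, the equations \eqref{maass} with $D_h=D$ say only that finitely many coefficients of $F$ are equal. We prove that for most primes $D$ these equations imply all the others.

\begin{maintheorem}[cf.\ Theorem \ref{thm:main}]
The following holds for all primes $D\equiv(-1)^n\pmod4$ outside a set of relative density zero, which depends only on $n$ and $k$. A form $F\in S_{k+n}(\Sp_{2n}(\ZZ))$ lies in $\Img I_{n,k}$ if and only if
\[c_F(h)=c_F(h')\qquad\text{whenever}\quad D_h=D_{h'}=D.\]
\end{maintheorem}

The form $F$ need not be a Hecke eigenform, and all $k\geq1$ are allowed. Theorem \ref{thm:main} also covers discriminants with any fixed number of prime factors, and there it suffices to compare matrices in the same genus.

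Several other characterizations are known when $n=1$; see Heim \cite{He} and the survey \cite{FPRS}. Those that use Fourier coefficients of an arbitrary form involve infinitely many discriminants, while the one-condition criteria of \cite{FPRS} and of Pitale, Saha and Schmidt \cite{PSS} apply to eigenforms. In higher degree, Ikeda and Yamana \cite{IY} describe the lifts by their local components. Our theorem is also related to the determination of cusp forms by all their fundamental coefficients, due to Saha \cite{Sa} and to B\"ocherer and Das \cite{BD}. Prime discriminants are treated in odd degree in \cite{BD} and \cite{PD}. Corollary \ref{cor:det} shows that in even degree one discriminant determines a cusp form up to Ikeda lifts.

The proof runs as follows. In \S\ref{sec:5} we pass to degree two by means of Fourier--Jacobi coefficients whose index has size $2n-2$. In degree two, the relations at $D$ force one coefficient of each member of an infinite family of forms of weight $k+1/2$ to vanish. Up to a fixed factor, the levels of these forms are $Nq^j$, where $q$ is a fixed prime and $N$ is a variable prime. Following Ono and Skinner \cite{OS}, we multiply by a theta series and reduce modulo $2$, so that the coefficients become functions on a Galois group.

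The main point is that the common zero set of these functions has measure zero (\S\ref{sec:4}). The computation at $q$ in \S\ref{sec:3} leaves two possibilities, for which we prepare in \S\ref{sec:2}. In the first, a large group $\SL_2(\FF_Q)$ appears, and a single function is non-zero on a fixed proportion of a prescribed open set. In the second, a dihedral representation ramified at $N$ appears for a positive proportion of primes $N$. The corresponding functions are then non-zero independently, with probability $\gg1/N$, and $\sum1/N$ diverges.

\section*{\bf Notation}

We largely follow \cite{Y1}. Thus $T_m^+$ is the set of positive definite half-integral matrices of size $m$, $D_h=4^{[m/2]}\det h$ for $h\in T_m^+$, and $\bfe(z)=e^{2\pi\sqrt{-1}z}$. The Fourier coefficients of any modular form $f$ are written $c_f(\cdot)$. Since $k+n$ is even, $c_F$ is a function on isometry classes of positive definite even lattices. We write $[m,\mu,a]$ for the binary form $mx^2+\mu xy+ay^2$, and put $\theta(\tau)=\sum_{\nu\in\ZZ}\bfe(\nu^2\tau)$ and $l=k+1$.

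Let $G=\mathrm{Gal}(\bar\QQ/\QQ)$, and fix an isomorphism $\CC\simeq\bar\QQ_2$. Let $8|M$. A \emph{square class} modulo $M$ is the set $\Omega$ of positive integers in one coset of the squares in $(\ZZ/M\ZZ)^\times$. Its inverse image in $G$ under the cyclotomic character is $G_\Omega$.

Fix $r\geq1$. Let $\frkD_{n,r}$ be the set of products $D\equiv(-1)^n\pmod4$ of $r$ distinct primes. A statement holds for \emph{almost all} $D$ in a set $E$ if the exceptions in $E\cap\frkD_{n,r}$ have natural density zero relative to $\frkD_{n,r}$. We use the following standard consequence of Chebotarev's theorem and Landau's induction on $r$: as $\ell_1\cdots\ell_r$ runs through the products of $r$ distinct primes, ordered by size, the tuple $(\Fr_{\ell_1},\dots,\Fr_{\ell_r})$ is equidistributed in $G^r$ up to conjugation and permutation.

\section{\bf Main Theorem}\label{sec:1}

\begin{definition}
Let $S^D$ be the space of all $F\in S_{k+n}(\Sp_{2n}(\ZZ))$ such that $c_F(h)=c_F(h')$ whenever $h,h'\in T_{2n}^+$ lie in the same genus and $D_h=D$.
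\end{definition}

By \eqref{maass} we have $\Img I_{n,k}\subset S^D$ for $D\in\frkD_{n,r}$. If $D$ is an odd prime, the matrices with $D_h=D$ form one genus. Indeed, they define maximal lattices, the local invariants away from $D$ are fixed by the determinant, and the invariant at $D$ is fixed by the product formula.

\begin{theorem}\label{thm:main}
Let $n$, $k$ and $r$ be positive integers with $k\equiv n\pmod2$. Then $S^D=\Img I_{n,k}$ for almost all $D\in\frkD_{n,r}$.
\end{theorem}

Two consequences are immediate.

\begin{corollary}
Let $E\subset\frkD_{n,r}$ have positive upper relative density. If $F\in S_{k+n}(\Sp_{2n}(\ZZ))$ satisfies \eqref{maass} for some function $c$ and all $h$ with $D_h\in E$, then $F\in\Img I_{n,k}$.
\end{corollary}

\begin{corollary}\label{cor:det}
For almost all $D\in\frkD_{n,r}$, the forms in $S_{k+n}(\Sp_{2n}(\ZZ))$ whose coefficients of discriminant $D$ all vanish are exactly the $I_{n,k}(g)$ with $c_g(D)=0$.
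\end{corollary}

\begin{remark}
Exceptional $D$ do occur. If $n=1$ and $D=163$, then $S^D$ is the whole space, which contains non-lifts when $k=19$. The best possible statement would be that $S^D=\Img I_{n,k}$ for all sufficiently large fundamental discriminants. We do not prove this, and our argument is not uniform in $r$.
\end{remark}

\section{\bf Modular forms modulo $2$}\label{sec:2}

Let $8|M$, and let $\psi$ be a Dirichlet character with $\psi^2=1$. A \emph{Hecke sum} of level $M$ and length $s$ is a function
\[b(D)=\sum_{i=1}^s\gamma_ic_{f_i}(D)\qquad(\gamma_i\in\CC)\]
on the positive integers prime to $M$. Here the $f_i$ are primitive cusp forms of weight $l$ and character $\psi$ whose levels divide a power of $M$. For example, let $f\in S_l(\Gamma_0(M^a),\psi)$, let $p|M$, and let $\Omega$ be a square class modulo a divisor of $M$. Then $1_\Omega(D)c_f(pD)$ is a Hecke sum, formed with quadratic twists of the primitive forms that occur in $f$.

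Assume that $b$ is \emph{integral}, that is, its values are $2$-adic integers. Let $\calo$ be the ring of integers of a sufficiently large finite extension of $\QQ_2$, with maximal ideal $\lambda$ and residue field $\FF$. Let $\rho_i:G\to\GL_2(\calo)$ be attached to $f_i$, and let $\rb_i$ be its semisimplified reduction. The determinant of $\rho_i$ is independent of $i$ and takes values in $\ZZ_2^\times$, so it is $1$ modulo $2$.

The $\calo$-span $\TT\subset\calo^s$ of the vectors $T_D=(c_{f_i}(D))_i$ is a ring. By Chebotarev's theorem it contains $T(\sigma)=(\tr\rho_i(\sigma))_i$ for all $\sigma\in G$, and these elements generate it as an $\calo$-algebra. It is a product of local rings $\TT_{\rb}$ indexed by the distinct $\rb_i$. Put $A=\TT/\lambda\TT=\prod A_{\rb}$. There is a linear form $\beta:A\to\FF$ with $\beta(T_D)=b(D)\bmod\lambda$. We put
\[t_b(\sigma_1,\dots,\sigma_r)=\beta(T(\sigma_1)\cdots T(\sigma_r)).\]
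This function is locally constant and unramified outside $M$, and
\begin{equation}
t_b(\Fr_{\ell_1},\dots,\Fr_{\ell_r})=b(\ell_1\cdots\ell_r)\bmod\lambda\label{frob}
\end{equation}
for distinct primes $\ell_i\nmid M$. We say that $\rb$ \emph{occurs} in $b$ if $\beta(A_{\rb})\neq0$.

The first lemma combines the device of \cite{OS} with an observation used by Bella\"iche \cite{Be} in integral weight.

\begin{lemma}\label{lem:primes}
Let $g\in S_{k+1/2}(\Gamma_0(M))$, and let $\Omega$ be a square class modulo $M$ with $1\notin\Omega$. If $c_g$ vanishes at all primes in $\Omega$, then it vanishes on $\Omega$.
\end{lemma}

\begin{proof}
The form $f=g(\tau)\theta(M\tau)$ has weight $l$ and quadratic character. Its coefficients, and hence those of $g$, are bounded in a finite extension of $\QQ_2$. If the lemma fails, scale $g$ so that $c_g$ is integral on $\Omega$ and takes a unit value there. Then $b=1_\Omega c_f$ is an integral Hecke sum congruent to $1_\Omega c_g$ modulo $2$. Hence $\beta(T(\sigma))=0$ for all $\sigma$.

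In $A$ we have $T(\sigma)T(\sigma')=T(\sigma\sigma')+T(\sigma\sigma'^{-1})$, so the span of the $T(\sigma)$ is an ideal. An element $D\in\Omega$ is not a square, so $T_D$ is divisible by $T_\ell$ for some prime $\ell$. Thus $\beta(T_D)=0$ for all $D\in\Omega$, a contradiction.
\end{proof}

By Dickson's theorem, a finite irreducible subgroup of $\SL_2(\bar\FF_2)$ is either dihedral of order $2m$ with $m\geq3$ odd, or a simple group $\SL_2(\FF_Q)$ with $Q\geq4$ a power of $2$. In both cases at least one third of its elements have non-zero trace.

\begin{lemma}\label{lem:squares}
Let $A_0$ be a finite commutative local $\FF$-algebra with residue field $\FF$. Let $\Gamma\subset\SL_2(A_0)$ be a subgroup with absolutely irreducible reduction, and let $H$ be a normal subgroup of $\Gamma$ with the same reduction. Then $H$ contains all squares in $\Gamma$.
\end{lemma}

\begin{proof}
The kernel $P\subset\Gamma$ of reduction is a $2$-group, and $\Gamma=HP$. By Dickson's theorem there is an element $\delta\neq1$ of odd order in $H$ whose reduction is conjugate to its inverse in $\Gamma/P$. By the Schur--Zassenhaus theorem, two elements of odd order in one coset of $P\cap H$ are conjugate under $P\cap H$. Hence some $w\in H$ satisfies $w\delta w^{-1}=\delta^{-1}$. Applying the same fact to $\delta$ and $\gamma\delta\gamma^{-1}$ for $\gamma\in P$, we get $\Gamma=HC$, where $C$ is the centralizer of $\delta$.

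The reduction of $\delta$ is not scalar, so $C\subset A_0[\delta]$. On this algebra, conjugation by $w$ takes each matrix to its adjugate. Therefore $c^2=cwc^{-1}w^{-1}\in H$ for all $c\in C$.
\end{proof}

\begin{lemma}\label{lem:expand}
Let $H$ be a finite perfect group with a normal $2$-subgroup $P$ such that $H/P\simeq\SL_2(\FF_Q)$, where $Q\geq16$ is a power of $2$. Let $Y\subset H$ be non-empty. Suppose that $y\delta\in Y$ or $y\delta^{-1}\in Y$ whenever $y\in Y$ and $\delta\in H$ has order $3$. Then $\#Y\geq\#H/3$.
\end{lemma}

\begin{proof}
Fix $\delta$ of order $3$. We first show that
\begin{equation}
\operatorname{Re}\xi(\delta)\leq\xi(1)/4\label{ratio}
\end{equation}
for every irreducible character $\xi\neq1$ of $H$. The character table of $\SL_2(\FF_Q)$ gives $\eta(1)\geq Q-1$ and $|\eta(\delta)|\leq2$ for all irreducible characters $\eta\neq1$ of $H/P$. Let $\varphi$ be an irreducible constituent of $\xi|_P$, and let $I$ be its stabilizer in $H$.

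If $I\neq H$, then $\xi$ is induced from $I$. So $|\xi(\delta)|/\xi(1)$ is at most the proportion of fixed points of $\delta$ on $H/I$. Decomposing the permutation character bounds this by $1/Q+2/(Q-1)<1/4$.

If $I=H$, then $\varphi$ extends to a character $\tilde\varphi$ of $H$, since $H/P$ has trivial Schur multiplier. Moreover $\xi=\tilde\varphi\eta$ for an irreducible character $\eta$ of $H/P$ \cite[6.17, 11.7]{Is}. This gives \eqref{ratio} unless $\eta=1$, in which case $\xi|_P$ is irreducible and $\xi(1)=2^b$. By Glauberman's theorem \cite[13.6]{Is}, we then have $\xi(\delta)=\pm\omega2^a$, where $\omega^3=1$ and $2^a$ is a character degree of the centralizer of $\delta$ in $P$. The conjugates of $\delta$ generate the perfect group $H$, so $\delta$ does not act as a scalar, and $a<b$. The congruence $\xi(\delta)\equiv\xi(1)\pmod{\sqrt{-3}}$ gives $\xi(\delta)/\xi(1)=\omega(-1/2)^{b-a}$. This proves \eqref{ratio}.

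Let $W$ be the average of the right translations by the conjugates of $\delta$ and $\delta^{-1}$. It is self-adjoint on $L^2(H)$, with eigenvalues $\operatorname{Re}\xi(\delta)/\xi(1)$. For $v=\#Y/\#H$ we obtain
\[v/2\leq\langle W1_Y,1_Y\rangle\leq v^2+(v-v^2)/4,\]
whence $v\geq1/3$.
\end{proof}

Let $G^\square$ be the kernel of the map from $G$ to $(\ZZ/M\ZZ)^\times$ modulo squares. As a closed normal subgroup, it is generated by the squares and the inertia groups at the primes not dividing $M$.

\begin{proposition}\label{prop:density}
Let $b$ be an integral Hecke sum of level $M$ and length $s$, supported on a square class $\Omega$ modulo $M$. Suppose that an irreducible $\rb$ occurs in $b$. Let $H$ be a closed normal subgroup of $G$ with $\rb(H)=\rb(G)$, and let $\sigma_1\cdots\sigma_r\in G_\Omega H$. Let $v$ be the proportion of $\sigma_1H\times\dots\times\sigma_rH$ on which $t_b\neq0$.
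\begin{enumerate}
\item We have $v\geq3^{1-r}(4s)^{-1}$.
\item If $H\subset G^\square$ and $\rb(G)\simeq\SL_2(\FF_Q)$ with $Q\geq16$, then $v\geq3^{-r}$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $\sigma_2,\dots,\sigma_r$ vary in their cosets, the element $x=T(\sigma_2)\cdots T(\sigma_r)$ is a unit in $A_{\rb}$ with probability at least $3^{1-r}$. Fix such a choice, and put $t(\sigma)=\beta(xT(\sigma))$. By \eqref{frob}, $t$ is supported on the coset $C=G_\Omega(\sigma_2\cdots\sigma_r)^{-1}$ of $G^\square$. We must show that the support of $t$ has relative measure at least $1/(4s)$, respectively $1/3$, in $\sigma_1H$.

For each $\rb'$, let $R_{\rb'}$ be the $\calo$-span of the image of $G$ in $\prod_{\rb_i\simeq\rb'}\Mat_2(\calo)$. Put $\calm_{\rb'}=R_{\rb'}/\lambda R_{\rb'}$ and $\calm=\prod\calm_{\rb'}$. Then $\dim\calm\leq4s$. By the Brauer--Nesbitt theorem, the composition factors of the left $G$-module $\calm_{\rb'}$ are those of $\rb'$. We have $t=\sum t_{\rb'}$, where $t_{\rb'}(\sigma)$ is a linear function of the image of $\sigma$ in $\calm_{\rb'}$.

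For the irreducible $\rb$, the quotient of $R_{\rb}$ by its radical is $\Mat_2(\FF)$. Lifting matrix units, as in \cite{Ca2}, we get $R_{\rb}\simeq\Mat_2(R_0)$ for a subalgebra $R_0$ of $\prod\calo$. Taking traces shows that $R_0=\TT_{\rb}$. Hence $\calm_{\rb}=\Mat_2(A_{\rb})$, and $t_{\rb}\neq0$.

We claim that \emph{$t$ does not vanish identically on any coset $\sigma H\subset CH$}. If $\rb'|_H\simeq\rb|_H$, then $\rb'$ is a twist of $\rb$ by a character. The square of this character is trivial, so $\rb'\simeq\rb$. Thus $\calm_{\rb}$ has no composition factor, as an $H$-module, in common with the other factors of $\calm$. The span of $H$ in $\calm$ therefore contains its own projection to $\calm_{\rb}$. So if $t$ vanishes on a coset $\sigma H$, then so does $t_{\rb}$, and by Lemma \ref{lem:squares} $t_{\rb}$ vanishes on $\sigma HG^\square$. This applies to every $\sigma\notin CH$. If it also applied to some $\sigma\in CH$, we would have $t_{\rb}=0$. The claim follows.

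(1) The left translates of the non-zero function $y\mapsto t(\sigma_1y)$ on $H$ span a space of dimension at most $4s$. They have no common zero. Hence the supports of $4s$ of them cover $H$. (This is the uncertainty inequality for finite groups; cf.\ \cite{Me}.)

(2) Let $\Gamma$ be the image of $G$ in $\calm^\times$. Among the normal subgroups $H_1$ of $\Gamma$ that lie in the image of $H$ and satisfy $\rb(H_1)=\rb(G)$, choose a minimal one. It is perfect. Put $P=H_1\cap\ker\rb$.

If $\rb'(H_1)=1$, then $H_1$ acts on $\calm_{\rb'}$ through a $2$-group, hence trivially. Otherwise $\rb'(H_1)$ is simple by Dickson's theorem. In that case $H_1\cap\ker\rb'$ lies in $P$ by minimality, and so equals $P$. It follows that $P$ acts unipotently on $\calm$, so that it is a $2$-group. It also follows that, when $\rb'(H_1)\neq1$, every $\delta\in H_1$ of order $3$ satisfies $1+\delta+\delta^2=0$ in $\calm_{\rb'}$.

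Hence, on a coset $\sigma H_1$ with $\sigma\in\sigma_1H\subset C$, the sum $t(y)+t(y\delta)+t(y\delta^2)$ is a constant independent of $y$ and $\delta$. If the constant is non-zero, then $t\neq0$ on at least a third of the coset. If it is zero, the same follows from Lemma \ref{lem:expand}. Here the support is non-empty by the claim, applied to the inverse image of $H_1$ in $H$.
\end{proof}

\section{\bf Fourier--Jacobi coefficients in degree two}\label{sec:3}

In this section and the next, $p\equiv(-1)^l\pmod4$ is either $1$ or a prime, and $\chi=\leg{\cdot}{p}$. We fix a prime $q$ with
\begin{equation}
q\equiv1\pmod8,\qquad\leg pq=1.\label{condq}
\end{equation}
Thus $-1$, $2$ and $p$ are squares in $\QQ_q$, and $\chi(q)=1$.

\begin{definition}
Let $e\geq3$ and $\eps=\pm1$, and choose $\nu\in\ZZ$ with $\leg\nu q=\eps$. A two-dimensional representation of $G$ has \emph{type} $(e,\eps)$ if the following hold at $q$: the Swan conductor is $e-2$; wild inertia acts by two distinct characters; and the decomposition group permutes the two eigenlines through the character of $\QQ_q(\sqrt{q^e\nu})/\QQ_q$.
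\end{definition}

A representation has at most one type. Since $q$ is odd, the type is preserved by quadratic twists and by reduction modulo $\lambda$.

Let $J_e$ be the group of all $\mtrx abcd\in\SL_2(\QQ_q)$ with $a,d\in1+q\ZZ_q$, $b\in q^{-1}\ZZ_q$ and $c\in q^{e-1}\ZZ_q$. For $u,x\in\FF_q$ it has the character
\[\xi_{u,x}\mtrx abcd=\bfe\bigl((uqb+xq^{1-e}c)/q\bigr).\]
Let $q^e\|M$, let $\psi$ be unramified at $q$, and let $f\in S_l(\Gamma_0(M),\psi)$. Under the action of $\SL_2(\QQ_q)$ on cusp forms of all levels, $f$ is fixed by the common kernel of the $\xi_{u,x}$. Thus $f=\sum f_{u,x}$, where $J_e$ acts on $f_{u,x}$ by $\xi_{u,x}$. The matrices $\mtrx1{1/q}01$ and $\mtrx10{M/q}1$ act through the slash operators of their inverses. In particular, the exponents in $f_{u,x}$ are congruent to $-u$ modulo $q$.

\begin{lemma}\label{lem:type}
If $f_{u,x}=0$ unless $\leg{ux}q=\eps$, then the Galois representation of every primitive form occurring in $f$ has type $(e,\eps)$.
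\end{lemma}

\begin{proof}
The diagonal torus of $\GL_2(\ZZ_q)$ permutes the $\xi_{u,x}$ without changing $ux$. So the projection of the adelic lift of $f$ to the characters with $\leg{ux}q=\eps$ is again the lift of a form in $S_l(\Gamma_0(M),\psi)$. Restricting to $\SL_2$, we see that this form is $f$. Hence the local component $\pi$ at $q$ of each primitive form in $f$ contains one of these characters.

The central character of $\pi$ is unramified. Therefore $\pi$ contains the fundamental stratum of normalized level $(e-2)/2$ given by
\[\alpha=\begin{pmatrix}0&xq^{1-e}\\uq&0\end{pmatrix},\qquad\alpha^2=uxq^{2-e}.\]
Put $E=\QQ_q[\alpha]$. If $E$ is split, then $\pi$ is a principal series. If $E$ is a field, then $\pi$ is the cuspidal representation attached to an admissible pair on $E$. In both cases the parameter of $\pi$ is induced from a character of $E^\times$ which is given by $\alpha$ on the last step of the unit filtration on which it is non-trivial \cite[\S\S14, 19, 20, 33, 34]{BH}. The conjugate of $\alpha$ is $-\alpha$, so the parameter has the three required properties. The lemma now follows from local-global compatibility \cite{Ca1}.
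\end{proof}

Let $\cals$ be the space of Siegel cusp forms of degree two, weight $l$ and character $\chi$ on $\Gamma_0(p)$. For $\Phi\in\cals$, the function $c_\Phi$ is $\GL_2(\ZZ)$-invariant, because $\chi(-1)=(-1)^l$. The space $\cals$ has a basis with coefficients in $\ZZ$ \cite{Sh}.

Let $h\in T_2^+$ with $\leg{D_h}q=1$. The $q$-adic completion of its lattice has a basis $e_1,e_2$ in which the form is $xy$. A \emph{marking} of $h$ is a choice of one of the two isotropic lines, which we take to be $\QQ_qe_1$. We define new forms by changing the lattice at $q$ only.

The marked form $Xh$ is obtained by taking $\langle e_1,qe_2\rangle$ and dividing the form by $q$. Thus $X$ permutes the classes of marked forms of a given discriminant, and $X^2h$ is the $q$-neighbour $\langle q^{-1}e_1,qe_2\rangle$ of $h$. For $s\in\FF_q$, let $h_s$ be given by $\langle e_1,sq^{-1}e_1+qe_2\rangle$. A different choice of $e_1,e_2$ multiplies $s$ by a square. We may therefore define, on classes of marked forms,
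\begin{multline*}
2c^\pm_\Phi(h)=(1-q^{-1})c_\Phi(h)-q^{1-l}c_\Phi(h_0)\\
+q^{-l}\sum_sc_\Phi(h_s)\pm q^{1-l}\sum_s\leg sqc_\Phi(h_s).
\end{multline*}

If $q|m$, we mark $[m,\mu,a]$ by the line congruent to the first basis vector. If $q^2|m$, then $X[m,\mu,a]=[m/q,\mu,qa]$. As in \cite[\S5]{EZ}, put
\[g_m(\Phi)=\sum_{\Delta>0}\ \sum_{\substack{\mu\bmod2m\\\mu^2\equiv-\Delta\ (4m)}}c_\Phi\Bigl(\Bigl[m,\mu,\frac{\Delta+\mu^2}{4m}\Bigr]\Bigr)\bfe(\Delta\tau).\]
For $q|m$, define $g_m^\pm(\Phi)$ by the same formula, with $c_\Phi^\pm$ in place of $c_\Phi$ and with the sum restricted to $\leg\Delta q=1$.

\begin{proposition}\label{prop:type}
Let $m=Nq^e$, where $e\geq3$ and $N\nmid2pq$ is a prime. Put $\Theta(\tau)=\theta(16p^2q^2N\tau)$ and $\psi=\chi\leg{4N}\cdot$. Then $g_m^\pm(\Phi)\Theta\in S_l(\Gamma_0(64p^2m),\psi)$, and all primitive forms occurring in it have type $\bigl(e,\pm\leg Nq\bigr)$.
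\end{proposition}

\begin{proof}
Let $\Phi_m$ be the $m$-th Fourier--Jacobi coefficient of $\Phi$, and put $\vartheta(\tau,z)=\sum_\mu\bfe(\mu^2\tau+\mu z)$ and $v=\Img\tau$. Termwise integration gives, for every positive integer $m$,
\begin{equation}
g_m(\Phi)(\tau)=4m\sqrt v\ \underset{z\in\CC}{\mathrm{Mean}}\ \Phi_m(4m\tau,z)\overline{\vartheta(\tau,z)}e^{-\pi(\Img z)^2/v}.\label{mean}
\end{equation}
The mean value of a doubly periodic function is unchanged by a linear substitution in $z$. The transformation laws of $\Phi_m$ and $\vartheta$ thus show that $g_m(\Phi)$ is a cusp form of weight $l-1/2$ and level $4mp$, with $g_m(\Phi)\theta\in S_l(\Gamma_0(4mp),\chi)$. Hence $f=g_m(\Phi)\Theta$ lies in $S_l(\Gamma_0(64p^2m),\psi)$.

Let $\gamma_y=\mtrx10{4my/q}1$, where $16p^2|y$ and $q\nmid y$. Both $\vartheta$ and $\Theta$ transform under $\gamma_y$ with the multiplier of $\theta$. So $f|\gamma_y=g'\Theta$, where $g'$ is given by \eqref{mean} with $\Phi_m|\mtrx10{y/q}1$ in place of $\Phi_m$. Choose integers $\bar y,d$ with $qd+y\bar y=1$. Since
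\[\begin{pmatrix}1&0\\y/q&1\end{pmatrix}=\begin{pmatrix}q&-\bar y\\y&d\end{pmatrix}\begin{pmatrix}1/q&\bar y\\0&q\end{pmatrix}\]
and $\chi(d)=1$, this Jacobi form is $q^{-l}\Phi_m(\tau/q^2+\bar y/q,z/q)$. The $\Delta$-th coefficient of $g'$ is therefore $2m$ times the mean over $\mu'\in\ZZ$ of
\[q^{-l}\bfe(\bar ya'/q)c_\Phi([m,q\mu',a']),\qquad a'=q^2(\Delta+\mu'^2)/(4m),\]
where the term is zero unless $a'\in\ZZ$.

Let $\leg\Delta q=1$. By Hensel's lemma, $a'$ is integral exactly when $\mu'=\mu+2ms'/q^2$, where $s'\in\ZZ$ and $h=[m,\mu,a]$ is one of the forms in the $\Delta$-th coefficient of $g_m(\Phi)$. Then $[m,q\mu',a']$ is the transform of $h$ by $\mtrx1{s'/q}0q$. Take $e_1$ congruent to the first basis vector. This transform is $h_s$ with $s'\equiv\mu s$, and $a'\equiv\mu^2s\pmod q$. Hence $g'$ is obtained, at these $\Delta$, by replacing each $c_\Phi(h)$ in $g_m(\Phi)$ with
\[C_y(h)=q^{1-l}\sum_{s\in\FF_q}\bfe(\bar y\mu^2s/q)c_\Phi(h_s).\]

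Put $C_0(h)=c_\Phi(h)$. Passing to the components $f_{u,x}$ with a given $x$ replaces $c_\Phi(h)$ with $\hat C_x(h)=q^{-1}\sum_{y\in\FF_q}\bfe(4Nxy/q)C_y(h)$. By orthogonality and the value of the quadratic Gauss sum,
\[\sum_{x\neq0}\hat C_x=c_\Phi^++c_\Phi^-,\qquad\sum_x\leg{Nx}q\hat C_x=c_\Phi^+-c_\Phi^-.\]
The exponents of $\Theta$ are divisible by $q$. So $g_m^\pm(\Phi)\Theta$ is the sum of the $f_{u,x}$ with $\leg uq=1$ and $\leg{Nx}q=\pm1$. This set of characters is stable under the diagonal torus of $\SL_2(\ZZ_q)$, so the sum has the same level and character as $f$. Lemma \ref{lem:type} completes the proof.
\end{proof}

The sum $c_\Phi^++c_\Phi^-$ can be expressed through coefficients of the same discriminant. Let $\mathsf T_1$ be the Hecke operator $T(q)$ on $\cals$. Let $\mathsf T_2$ be the sum of the slash operators over the cosets in the double coset of $\mathrm{diag}(1,q^{-1},1,q)$. For marked $h$, the standard coset representatives \cite{An} give
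\begin{align*}
c_{\mathsf T_1\Phi}(h)&=c_\Phi(qh)+q^{l-2}\bigl(c_\Phi(Xh)+c_\Phi(X^{-1}h)\bigr),\\
c_{\mathsf T_2\Phi}(h)&=q^{3-l}\sum_{h'}c_\Phi(h')+(q-1)c_\Phi(h),
\end{align*}
where $h'$ runs over the $q+1$ sublattices of index $q$. We have $h_0=q\cdot Xh$, and the sublattices of index $q$ in $X^2h$ are the $h_s$ and $q\cdot X^3h$. Substituting, we find
\begin{equation}
c_\Phi^+(h)+c_\Phi^-(h)=\sum_{i=0}^4c_{\mathsf P_i\Phi}(X^ih),\label{hecke}
\end{equation}
where the operators $\mathsf P_i$ are the coefficients of
\[\mathsf P(X)=1-q^{1-l}\mathsf T_1X+q^{-3}(\mathsf T_2+q^2+1)X^2-q^{-l}\mathsf T_1X^3+q^{-2}X^4.\]

The $\mathsf T_i$ commute, are self-adjoint, and are defined over $\QQ$. On a common eigenvector, $\mathsf P(X)$ is the spinor polynomial $\prod_\alpha(1-q^{-1/2}\alpha X)$. Here $\alpha$ runs over the four normalized Satake parameters, which are stable under inversion. Let $\cals_1$ be the sum of the eigenspaces on which $\mathsf P(X)$ vanishes at a root of unity other than $\pm1$. Let $\cals_0$ be the sum of the other eigenspaces. Both subspaces are defined over $\QQ$.

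\begin{lemma}\label{lem:except}
Let $\Phi\in\cals_1$ and $D_h=pD$, where $D>1$ is square-free and prime to $2p$. Then $c_\Phi(h)=0$.
\end{lemma}

\begin{proof}
We may assume that $\Phi$ is an eigenvector. If $\zeta\neq\pm1$ is the root of unity, then $\bar\zeta$ is also a root, so the parameters are $q^{\pm1/2}\zeta^{\pm1}$. The spherical representation of $\mathrm{GSp}_4(\QQ_q)$ generated by $\Phi$ is then a subquotient of a representation induced from a character of the Klingen parabolic subgroup. The latter is realized on sections of a line bundle over $\mathbb P^3(\QQ_q)$. Each point of $\mathbb P^3(\QQ_q)$ is fixed by a group of translations $Z\mapsto Z+t\,w\,{}^tw$ $(t\in\QQ_q)$ with $w\neq0$. The character attached to an anisotropic binary form is non-trivial on each such group, so the corresponding twisted Jacquet module vanishes \cite[\S6]{BZ}. In particular, $c_\Phi(h')=0$ whenever $\leg{D_{h'}}q=-1$.

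Choose a prime $N\nmid2pqD$ represented by $h$. The form $g=g_N(\Phi)$ has level $4pN$, and $c_g(pD)=2c_\Phi(h)$. Moreover $c_g(\Delta)=0$ whenever $\leg\Delta q=-1$. By Bruinier's theorem \cite{Br}, a form of weight $k+1/2$ and level prime to $q$ with this property satisfies $g|T(q^2)=\pm(q^k+q^{k-1})g$. This contradicts Deligne's bound for the Shimura lift, unless $g$ is a combination of unary theta series of level $4pN$. Such series have no term of exponent $pD$.
\end{proof}

\section{\bf Relations in degree two}\label{sec:4}

Let $\Omega$ be a square class modulo $8pq$ whose elements satisfy $D\equiv(-1)^n\pmod4$ and $\leg Dq=1$. Then $pD\equiv3\pmod4$. We call $\Phi\in\cals$ \emph{invariant at} $D\in\Omega$ if $c_\Phi(X^2h)=c_\Phi(h)$ for all marked $h$ with $D_h=pD$.

\begin{proposition}\label{prop:two}
For almost all $D\in\Omega$, every $\Phi\in\cals$ that is invariant at $D$ is invariant at all primes in $\Omega$.
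\end{proposition}

By Lemma \ref{lem:except} it suffices to consider $\cals_0$. View $\mathsf P(X)$ as a matrix acting on $\cals_0$, and write
\[R(X)=(1-X^2)\det\mathsf P(X)=\sum_{i=0}^dR_iX^i,\qquad(1-X^2)\operatorname{adj}\mathsf P(X)=\sum_{i=0}^d\mathsf Q_iX^i.\]
Let $\Phi\in\cals_0$, let $N\nmid2pq$ be a prime, and let $j\geq d+3$. For $D\in\Omega$ prime to $N$, define $b^{i,\pm}_{N,j}(D)$ to be the $pD$-th coefficient of $g^\pm_{Nq^{j-i}}(\mathsf Q_i\Phi)$. Put $b^{i,\pm}_{N,j}(D)=0$ for all other integers $D$, and let $b_{N,j}=\sum_{i,\pm}b^{i,\pm}_{N,j}$. We write $\mathbf b(\Phi)$ for the family of all the numbers $b^{i,\pm}_{N,j}(D)$.

These numbers vanish unless $\leg{-pD}N=1$. In that case, let $\frkn$ and $\frkq$ be classes of primitive forms of discriminant $-pD$ representing $N$ and $q$. The four forms $[Nq^j,\mu,*]$ have the classes $\frkn^{\pm1}\frkq^{\pm j}$, and their markings are determined by $\mu\bmod q$. Hence:
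\begin{equation}
\begin{gathered}
b^{i,\pm}_{N,j}(D)\text{ depends on $N$ and $j$ only through }\frkn^{\pm1}\\
\text{and $j$ modulo the class number of $-pD$.}
\end{gathered}\label{period}
\end{equation}
Since $c_\Phi$ takes equal values on inverse classes, \eqref{hecke} gives
\begin{equation}
b_{N,j}(D)=2\sum_iR_i\bigl(c_\Phi(\frkn\frkq^{j-i})+c_\Phi(\frkn^{-1}\frkq^{j-i})\bigr).\label{class}
\end{equation}
In particular, $b_{N,j}(D)=0$ if $\Phi$ is invariant at $D$.

\begin{lemma}\label{lem:kernel}
If $\mathbf b(\Phi)=0$, then $\Phi$ is invariant at every prime $D\in\Omega$.
\end{lemma}

\begin{proof}
Expand $c_\Phi=\sum a_\Lambda\Lambda$ in characters of the class group of $-pD$. Then $a_{\Lambda^{-1}}=a_\Lambda$. Every class represents infinitely many primes, so \eqref{class} vanishes for all $\frkn$. With $\zeta=\Lambda(\frkq)$, this gives
\[a_\Lambda\bigl(R(\zeta^{-1})\zeta^j+R(\zeta)\zeta^{-j}\bigr)=0\qquad(j\geq d+3).\]
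If $\zeta^2\neq1$, then $R(\zeta)\neq0$ by the definition of $\cals_0$, and so $a_\Lambda=0$.
\end{proof}

\begin{lemma}\label{lem:zero}
Suppose that all members of $\mathbf b(\Phi)$ lie in $\ZZ_{(2)}$ and that one of them is a unit. Then for almost all $D\in\Omega$ some $b_{N,j}(D)$ is a unit.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:type}, the function
\[\tilde b^{i,\pm}_{N,j}(D)=\sum_{\nu\in\ZZ}b^{i,\pm}_{N,j}(D-16pq^2N\nu^2)\]
is a Hecke sum of level $8pqN$, formed with primitive forms of type $\bigl(j-i,\pm\leg Nq\bigr)$. It is integral and congruent to $b^{i,\pm}_{N,j}$ modulo $2$. The sum $\tilde b_{N,j}=\sum_{i,\pm}\tilde b^{i,\pm}_{N,j}$ is supported on one square class modulo $8pqN$. For fixed $j$ its length is $O(N)$, by the dimension bound for $\Gamma_0(64p^2q^jN)$.

Let $t_{N,j}$ be the function on $G^r$ attached to $\tilde b_{N,j}$. Let $Z$ be the closed set of tuples with $\sigma_1\cdots\sigma_r\in G_\Omega$ at which all the $t_{N,j}$ vanish. It suffices to prove that $Z$ has measure zero. Indeed, finitely many of the $t_{N,j}$ then cut out an open and closed set of arbitrarily small measure, and the lemma follows from \eqref{frob} and equidistribution.

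Let $b^{i,\eps}_{N_0,j_0}(D_0)$ be a unit. Let $\caln$ be the set of primes $N\nmid2pqD_0$ with $\leg Nq=-\eps$ that are represented by the same primitive form of discriminant $-pD_0$ as $N_0$. The ring class field is unramified at $q$, so $\caln$ has positive density.

Let $N\in\caln$, and let $j\equiv j_0$ modulo the class number. By \eqref{period}, $\tilde b^{i,\eps}_{N,j}(D_0)$ is a unit. So some representation $\rb_{N,j}$ of type $(j-i,-1)$ occurs in $\tilde b^{i,\eps}_{N,j}$. The other summands of $\tilde b_{N,j}$ have different types, so their linear forms vanish on the corresponding factor of $A$. Hence $\rb_{N,j}$ occurs in $\tilde b_{N,j}$. It has three properties.
\begin{enumerate}
\item[(a)] It is irreducible, since the decomposition group at $q$ interchanges the eigenlines of wild inertia.
\item[(b)] The order of its image tends to infinity with $j$, uniformly in $N$. Indeed, a character of bounded order of the multiplicative group of a quadratic extension of $\QQ_q$ has bounded conductor.
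\item[(c)] If its image is dihedral, then $\rb_{N,j}(I_N)=\rb_{N,j}(G)$. Here $I_N$ is the closed normal subgroup generated by inertia at $N$.
\end{enumerate}
To prove (c), let $\QQ(\sqrt a)$, with $a|2pqN$, be the field cut out by the cyclic subgroup of index two. Wild inertia at $q$ maps into that subgroup and has the same eigenlines. So $a\in q^{j-i}\nu\QQ_q^{\times2}$ with $\nu$ a non-residue. By \eqref{condq} this forces $N|a$. Thus $\rb_{N,j}(I_N)$ contains a reflection, and the conjugates of a reflection generate the group.

Suppose that $Z$ has positive measure. Then there are an open normal subgroup $U$, acting trivially on the $8pq$-th roots of unity, and a coset $C$ of $U^r$ in which $Z$ has relative measure greater than $1-3^{-r}/2$. Remove from $\caln$ the primes ramified in the fixed field of $U$. By (b), we can fix $j$ as above so that the images of all the $\rb_{N,j}$ have order greater than both $2[G:U]$ and $\#\SL_2(\FF_8)$.

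Assume first that some $\rb_{N,j}$ with $N\in\caln$ is not dihedral. Its image is then $\SL_2(\FF_Q)$ with $Q\geq16$. For the level $8pqN$, the group $H=U\cap G^\square$ has index two in $U$, and it maps onto this simple group. Half of the cosets of $H^r$ in $C$ satisfy the hypothesis of Proposition \ref{prop:density}(2). So $t_{N,j}\neq0$ on a proportion at least $3^{-r}/2$ of $C$. This contradicts the choice of $C$.

Hence all the $\rb_{N,j}$ with $N\in\caln$ are dihedral. Take distinct $N_1,\dots,N_w\in\caln$. Choose $\sigma\in G^r$ at random subject to $\sigma_1\cdots\sigma_r\in G_\Omega$, and choose $y_\nu\in I_{N_\nu}^r$ at random, all independently and for Haar measure. Then $\sigma y_1\cdots y_w$ has the same distribution as $\sigma$. Since $t_{N_\nu,j}$ is unramified at the other primes in our list,
\[t_{N_\nu,j}(\sigma y_1\cdots y_w)=t_{N_\nu,j}(\sigma y_\nu).\]
For fixed $\sigma$ these $w$ values are independent. By (c) and Proposition \ref{prop:density}(1), the $\nu$-th is non-zero with probability at least $c/N_\nu$, where $c>0$ does not depend on $\sigma$ or $N_\nu$. The measure of $Z$ is therefore at most $\prod_{N\in\caln}(1-c/N)=0$, a contradiction.
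\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
The families $\mathbf b(\Phi)$, for $\Phi\in\cals_0$ with rational coefficients, form a finite-dimensional vector space over $\QQ$, and each has bounded denominators. Those with entries in $\ZZ_{(2)}$ form a lattice $V$ over $\ZZ_{(2)}$. The exceptional set in Lemma \ref{lem:zero} depends only on the class of $\mathbf b(\Phi)$ in the finite group $V/2V$. So the union of these sets over the non-zero classes has density zero.

Let $D\in\Omega\cap\frkD_{n,r}$ lie outside this union, and let $\Phi\in\cals_0$ be invariant at $D$. Such forms make up a subspace defined over $\QQ$, so we may assume that $\Phi$ is rational. If $\mathbf b(\Phi)\neq0$, scale $\Phi$ so that $\mathbf b(\Phi)\in V\setminus2V$. Then some $b_{N,j}(D)$ is a unit, which contradicts \eqref{class}. Thus $\mathbf b(\Phi)=0$, and Lemma \ref{lem:kernel} applies.
\end{proof}

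\section{\bf Proof of Main Theorem}\label{sec:5}

All lattices below are positive definite. Recall that, for $q\nmid2\det L$, the $q$-neighbours of an even lattice $L$ correspond to the isotropic lines in $L/qL$.

\begin{lemma}\label{lem:lattice}
Let $L$ be an even lattice of rank $2n\geq4$ whose determinant $D_0$ is an odd prime. Let $q\equiv1\pmod8$ be a prime with $\leg{D_0}q=1$, and fix an isotropic line in $L/qL$. For infinitely many primes $p$ with $\leg pq=1$, there is a primitive sublattice $K\subset L$ of rank $2n-2$ and determinant $p$ whose reduction is orthogonal to this line.
\end{lemma}

\begin{proof}
Let $W\subset L/qL$ be the orthogonal complement of a hyperbolic plane containing the line. By strong approximation for $\SL_{2n}$, there is a primitive sublattice $K_0$ that reduces to $W$ and has determinant prime to $D_0$. Choose a primitive $L_1\supset K_0$ of rank $2n-1$. The adjugate of its Gram matrix is a positive definite integral quadratic form $\varphi$ on $\mathrm{Hom}(L_1,\ZZ)$, and $\varphi(w)=\det(\ker w)$ for primitive $w$. Write $K_0=\ker w_0$.

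The values of $\varphi$ have no common prime factor $\ell$. For $\ell=D_0$ this follows from the choice of $K_0$. For $\ell\neq D_0$, the radical of $L_1/\ell L_1$ has dimension at most one, and exactly one if $\ell=2$. So this space contains a non-degenerate hyperplane.

Choose $w_1$ independent of $w_0$ with $\varphi(w_1)$ prime to $\varphi(w_0)$. The binary form $\varphi(xw_0+qyw_1)$ is primitive, so it represents infinitely many primes $p\neq q$. For such a value, $K=\ker(xw_0+qyw_1)$ has determinant $p$ and reduces to $W$. Finally $\leg pq=\leg{-D_0}q=1$.
\end{proof}

\begin{proposition}\label{prop:inclusion}
Let $D_0\equiv(-1)^n\pmod4$ be a prime. Then $S^D\subset S^{D_0}$ for almost all $D\equiv D_0\pmod8$.
\end{proposition}

\begin{proof}
We use the following remark. Suppose that, for each of infinitely many primes $\ell$, a statement holds for almost all $D\in E$ with $\leg D\ell=\leg{D_0}\ell$. Then it holds for almost all $D\in E$, because the $D$ that fail $w$ of these conditions have density $2^{-w}$.

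Let $n=1$, and take $p=1$. The class group of $-D_0$ has odd order, and its class field is unramified at $2$. So any two given classes are $q$-neighbours for infinitely many split primes $q\equiv1\pmod8$. A form in $S^D$ is invariant at $D$ whenever $\leg Dq=1$. Proposition \ref{prop:two} and the remark now give the assertion.

Let $n\geq2$. By the remark we may fix a prime $q\equiv1\pmod8$ with $\leg{D_0}q=1$, and consider only $D$ with $\leg Dq=1$. At each prime, an even lattice of determinant $D_0$ has an even unimodular component of rank at least two. Its genus is therefore a single spinor genus, and by Kneser's theorem \cite{Kn} its finitely many classes are connected by $q$-neighbour steps. It thus suffices to fix $q$-neighbours $L$ and $L'$ of determinant $D_0$, and to show that, for almost all of our $D$, we have $c_F(L)=c_F(L')$ for all $F\in S^D$.

Take $K$ and $p\nmid2D_0$ as in Lemma \ref{lem:lattice}, for the line defining $L'$. Then $K$ has level $p$, and $p\equiv(-1)^{n-1}=(-1)^l\pmod4$. The Fourier--Jacobi coefficient of $F$ with index $K$ has theta components $\Phi_\alpha$, indexed by $\alpha\in\mathrm{Hom}(\ZZ^2,K^*/K)$. They form a cusp form of degree two and weight $l$ for the dual Weil representation of $K$ \cite{Zi}. In particular $\Phi_0\in\cals$. Its image under the Fricke involution is a non-zero multiple of
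\[\Phi(Z)=\sum_\alpha\Phi_\alpha(pZ),\]
so $\Phi\in\cals$.

For $h\in T_2^+$, let $L(h,\alpha)$ be the lattice of all $(y,x)\in K^*\oplus\ZZ^2$ with $y+K=\alpha(x)$, where $\ZZ^2$ carries the form $h/p$. Its determinant is $D_h/p$, and
\[c_\Phi(h)=\sum_{\alpha:\ L(h,\alpha)\text{ even}}c_F(L(h,\alpha)).\]
If $p\|D_h$, then evenness determines $\alpha\neq0$ up to sign. So the sum is empty or consists of two equal terms. Replacing $h$ with a $q$-neighbour changes nothing at $p$, and replaces $L(h,\alpha)$ with its $q$-neighbour along the same line. Neighbours lie in the same genus. Hence $\Phi$ is invariant at $D$ if $F\in S^D$ and $p\nmid D$.

By Proposition \ref{prop:two}, for almost all of our $D$ with $\leg Dp=\leg{D_0}p$, the form $\Phi$ attached to any $F\in S^D$ is invariant at $D_0$. By the choice of $K$, we have $L\simeq L(h,\alpha)$ and $L'\simeq L(X^2h,\alpha')$ for a marked $h$ with $D_h=pD_0$. Thus $c_F(L)=c_F(L')$. Since infinitely many $p$ are available, the remark completes the proof.
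\end{proof}

It remains to identify the intersection of the spaces $S^{D_0}$. For $B\in T^+_{2n-1}$, write $F_B$ for the Fourier--Jacobi coefficient of index $B$, and write $h\supset B$ if $B$ is the upper left block of $h\in T_{2n}^+$. Put $\eta=1$ if $n\equiv0,1\pmod4$, and $\eta=-1$ otherwise. For an odd prime $N$, let $S^\eta(N)$ be the space of newforms $g\in S^+_{k+1/2}(4N)$, in the sense of \cite{Ko1}, with $c_g(m)=0$ whenever $\leg{(-1)^km}N=-\eta$. We need the following known results.

\begin{enumerate}
\item[(A)] (Yamana \cite[\S\S3, 4]{Y1}, \cite{Y2}.) For every odd prime $N$ there is $B\in T^+_{2n-1}$ with $D_B=N$. For any such $B$, every positive $D\equiv(-1)^n\pmod4$ with $\leg{(-1)^nD}N=\eta$ equals $D_h$ for some $h\supset B$. Given $F\in S_{k+n}(\Sp_{2n}(\ZZ))$, there are $g_B\in S^+_{k+1/2}(4)$ and $g'_B\in S^\eta(N)$ such that
\[c_F(h)=c_{g_B}(D_h)+c_{g'_B}(D_h)\qquad(h\supset B,\ N\nmid D_h),\]
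and such that $F_B=I_{n,k}(g_B)_B$ if $g_B'=0$.

\item[(B)] Let $\Omega$ be a square class whose elements satisfy $(-1)^kD\equiv1\pmod4$ and $\leg{(-1)^kD}N=\eta$. Then no Hecke eigenform in $S^+_{k+1/2}(4)$ or $S^\eta(N)$ has all its coefficients zero on $\Omega$. Indeed, for square-free $D\in\Omega$, the square of the absolute value of the $D$-th coefficient is a non-zero multiple of a twisted central value with root number $+1$ \cite[Corollary 1]{Ko2}. Infinitely many of these values are non-zero \cite[Theorem B]{FH}.

\item[(C)] (B\"ocherer--Das \cite{BD}.) If $F\neq0$, there are $B$ and $h\supset B$ with $c_F(h)\neq0$ and $(D_h,D_B)=1$. This is the conclusion of Steps 1--3 of Part A in \cite{BD}, which produce a non-zero $F_B$ with $D_B$ odd and square-free, and a non-zero primitive theta component of it. They use \cite[Theorem 1.1]{BD} in degree $2n-1$, whose weight condition holds for all $k\geq1$.
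\end{enumerate}

As in \cite{Y1}, we now compare Fourier--Jacobi coefficients of two different prime discriminants.

\begin{proposition}\label{prop:all}
Let $a\equiv(-1)^n\pmod4$. If $F\in S^D$ for all primes $D\equiv a\pmod8$, then $F\in\Img I_{n,k}$.
\end{proposition}

\begin{proof}
Let $D_B=N$ and $D_{B'}=N'$ be distinct odd primes, and let $\ell$ be a third odd prime. Let $\Omega$ be the square class modulo $8NN'\ell$ given by
\[D\equiv a\pmod8,\qquad\leg{(-1)^nD}N=\leg{(-1)^nD}{N'}=\eta,\qquad\leg D\ell=-1.\]
A prime discriminant has only one genus. So by (A), the coefficients of
\[(g_B-g_{B'})+g'_B-g'_{B'}\]
vanish at all primes in $\Omega$. By Lemma \ref{lem:primes} they vanish on $\Omega$. This property is preserved by the Hecke operators at primes not dividing $2NN'\ell$. These operators separate the eigenforms in $S^+_{k+1/2}(4)$, $S^\eta(N)$ and $S^\eta(N')$, by \cite{Ko1} and strong multiplicity one. Hence (B) gives $g_B=g_{B'}$ and $g_B'=0$.

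Thus $g=g_B$ is independent of $B$, and $F'=F-I_{n,k}(g)$ satisfies $F'_B=0$ whenever $D_B$ is an odd prime. Suppose that $F'\neq0$, and take $h\supset B$ as in (C) for $F'$. The integral quadratic form $w\mapsto\frac12\,{}^tw\operatorname{adj}(2h)w$ represents $D_B$, and its Gram matrix has determinant $D_h^{2n-1}$. It is therefore primitive. It has a primitive binary subform, and so represents an odd prime. This means that $h$ is equivalent to some $h'\supset B'$ with $D_{B'}$ an odd prime. Then $c_{F'}(h)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix one of the two classes $a\bmod8$ with $a\equiv(-1)^n\pmod4$. The space of cusp forms is finite-dimensional. So by Proposition \ref{prop:all} there are primes $D_1,\dots,D_w\equiv a\pmod8$ such that
\[S^{D_1}\cap\dots\cap S^{D_w}=\Img I_{n,k}.\]
By Proposition \ref{prop:inclusion}, the space $S^D$ lies in this intersection for almost all $D\equiv a\pmod8$. The opposite inclusion holds for every $D\in\frkD_{n,r}$.
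\end{proof}

\end{document}
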